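\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\allowdisplaybreaks

\begin{document}
\title{Asymptotic expansions of all orders for a branching random walk with a random
environment in time: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao and Liu [Stochastic Process. Appl. {\bf 126} (2016), 2634--2664] found the exact rate in the
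central limit theorem for a branching random walk with a random environment in time. They required
an offspring moment of type $X(\ln^+X)^{1+\lambda}$ with $\lambda>8$ and a displacement moment of
order $\eta>12$. Later they obtained the expansions of orders two and three, and conjectured a
formula for every order $r$. We prove this formula, uniformly in space, with $\lambda=r/2$ and
$\eta=r+2$, and we prove its local version under the same moments. The value $r/2$ cannot be
lowered. More precisely, we find a condition on the offspring laws which is necessary and sufficient
for the expansion of order $r$ in the central limit theorem. We do the same when the counting measure
is divided by the population size instead of its mean. In that case the Kesten--Stigum condition
alone gives the first two orders.
\end{abstract}

\section{Introduction}

In a branching random walk with a random environment in time, the offspring law and the displacement
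law are drawn afresh at each generation and are shared by all particles of that generation. The model
goes back to Biggins and Kyprianou (2004, \cite{BK}). We study the almost sure behaviour of the
measure $Z_n(\cdot)$ formed by the positions of generation $n$.

In a constant environment, Harris (1963, \cite{Harris}) predicted that $Z_n$ has a Gaussian profile.
Proofs were given by Asmussen and Kaplan (1976, \cite{AK}) and, in greater generality, by Biggins
(1990, \cite{B90}). For Gaussian displacements and finite offspring variance, Chen (2001, \cite{Chen})
identified the first correction term, and R\'ev\'esz, Rosen and Shi (2005, \cite{RRS}) expanded the
local limit theorem to all orders. Gr\"ubel and Kabluchko (2017, \cite{GK}) obtained all orders for
lattice walks with exponential moments and an offspring moment of order larger than one. Under a
logarithmic condition $\E X(\ln^+X)^{1+\lambda}<\infty$, the central limit theorem has been expanded to
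any order $r$ for Gaussian motion in $\R^d$. This is due to Gao and Liu (2021, \cite{GL21}) in discrete
time and to Hou, Ren and Song (2023, \cite{HRS}) in continuous time. For $d=1$ they need
$\lambda>3r+3$ and $\lambda>3r+8$ respectively.

In a random environment, the central limit theorem is due to Gao, Liu and Wang (2014, \cite{GLW}).
Gao and Liu (2016, \cite{GL16}; 2018, \cite{GL18}) then proved the expansions of orders $r\le3$ at a
fixed point. They assumed Cram\'er's condition, a negative moment of the offspring mean, the logarithmic
condition with exponent $\lambda$, and a displacement moment of order $\eta$. For general $r$ they
conjectured a formula, to hold when $\lambda$ and $\eta$ are large enough \cite[Conjecture 2.7]{GL18}.

Our first objective is to prove this conjecture with the best possible $\lambda$. The expansion will be
uniform in space, and no negative moment will be needed. The exponents compare as follows.
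\begin{center}
\begin{tabular}{lll}
\hline
 & earlier work & this paper\\ \hline
central, order $1$ & $\lambda>8,\ \eta>12$ \cite{GL16} & $\lambda=1/2,\ \eta=3$\\
central, order $2$ & $\lambda>18,\ \eta>24$ \cite{GL18} & $\lambda=1,\ \eta=4$\\
central, order $3$ & $\lambda>32,\ \eta>40$ \cite{GL18} & $\lambda=3/2,\ \eta=5$\\
central, order $r$ & $\lambda>3r+3$, Wiener case only \cite{GL21} & $\lambda=r/2,\ \eta=r+2$\\
local, order $2$ & $\lambda>16,\ \eta>16$ \cite{GL16} & $\lambda=1,\ \eta=4$\\ \hline
\end{tabular}
\end{center}

Our second objective is to determine exactly which offspring laws allow the expansion. There are two
obstructions. A single family may make up a fraction $n^{-r/2}$ of generation $n$ for infinitely many
$n$, or the normalized population size may converge too slowly. We show that there is no other
obstruction, and that only the first one remains when $Z_n$ is divided by its total mass.

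Several ingredients are borrowed. Conditioning on an intermediate generation $k_n$ comes from
\cite{AK,GL16}. Our truncation level is the one used for the population size by Asmussen (1976,
\cite{As}) and by Huang and Liu (2014, \cite{HL}). The coefficients are derivatives at the origin of
Biggins' martingale, treated by Fourier analysis as in \cite{B92,GK}. The main difference from
\cite{GL16,GL18} is that we take $k_n$ of order $n$, instead of a small power of $n$. We then control a
whole dyadic block of generations by one maximal inequality, with no logarithmic loss (Lemma
\ref{lemA}). Its proof combines quantile bracketing from empirical process theory with a dilation
argument of the kind used for stochastic convolutions by Hausenblas and Seidler (2001, \cite{HS}).

Section \ref{s2} contains the model and the results, and Section \ref{s3} the preliminary lemmas.
The martingales are treated in Section \ref{s4}. The two theorems are proved in Sections \ref{s5}
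and \ref{s6}.

\section{Description of the model and the main results}\label{s2}

\subsection{Description of the model}
Let $\xi=(\xi_n)_{n\ge0}$ be independent and identically distributed. Each $\xi_n$ determines a law
$p(\xi_n)$ on $\{0,1,\dots\}$, with mean $m_n\in(0,\infty)$, and a law $G(\xi_n)$ on $\R$. Particles are
labelled by finite words $u$ of positive integers, and the ancestor $\varnothing$ sits at
$S_\varnothing=0$. A particle $u$ of generation $|u|=n$ has children $u1,\dots,uN_u$, at the positions
$S_{ui}=S_u+L_{ui}$. Given $\xi$, all the variables $N_u$ and $L_{ui}$ are independent, with laws
$p(\xi_{|u|})$ and $G(\xi_{|u|})$ respectively.

We write $\P_\xi,\E_\xi$ for the quenched law and expectation, and $\P,\E$ for the annealed ones.
Let $\T_n$ be the set of particles of generation $n$, and put
\[
Z_n=\sum_{u\in\T_n}\delta_{S_u},\qquad \Pi_n=m_0\cdots m_{n-1},\qquad W_n=\frac{Z_n(\R)}{\Pi_n},
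\qquad W=\lim_nW_n ,
\]
with $\Pi_0=1$. The natural filtration is $\D_n=\sigma(\xi,N_u,L_{ui}:|u|<n,\ i\ge1)$.

\subsection{Main results}
Let $\widehat N_n$ and $\widehat L_n$ have quenched laws $p(\xi_n)$ and $G(\xi_n)$, and put
$Y_n=\widehat N_n/m_n$. Consider the condition
\begin{equation}\label{KS}
\alpha:=\E\ln m_0\in(0,\infty),\qquad \E\big[Y_0(\ln^+\widehat N_0)^{1+\lambda}\big]<\infty .
\end{equation}
\emph{We always assume \eqref{KS} with $\lambda=0$}, which is the Kesten--Stigum condition. For
$a\ge0$, the two obstructions are ruled out by
\begin{gather}
\sum_{k\ge1}\E\big[1\wedge k^ae^k\,\P_\xi(Y_0>e^k)\big]<\infty,\tag{$M_a$}\\
\sum_{j\ge n}\E_\xi\big[Y_j;\,Y_j>e^j\big]=o(n^{-a})\quad\text{a.s.}\tag{$D_a$}
\end{gather}
Both conditions become stronger as $a$ grows. We shall see in Lemma \ref{lemD} that
\begin{equation}\label{impl}
\text{\eqref{KS} with exponent }\lambda\ge0\quad\Longrightarrow\quad(M_{1+\lambda})\text{ and }(D_\lambda).
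\end{equation}
In particular $(M_1)$ and $(D_0)$ always hold.

For the motion, put $\chi(\theta)=\E\big|\E_\xi e^{i\theta\widehat L_0}\big|^2$ and consider
\[
\text{(NL)}\quad\chi(\theta)<1\ \text{ for all }\theta\ne0,\qquad\qquad
\text{(C)}\quad\limsup_{|\theta|\to\infty}\chi(\theta)<1 .
\]
Since $\chi$ is a characteristic function, (C) implies (NL). By Fatou's lemma, (C) follows from the
hypothesis of \cite{GL16,GL18} that $G(\xi_0)$ satisfies Cram\'er's condition with positive probability.

Fix an integer $r\ge1$ and suppose that
\begin{equation}\label{mom}
\E|\widehat L_0|^{r+2}<\infty .
\end{equation}
For $\nu\le r+2$, let $\kappa_{\nu,n}$ be the sum of the $\nu$-th cumulants of
$G(\xi_0),\dots,G(\xi_{n-1})$. Put $\ell_n=\kappa_{1,n}$ and $s_n=\kappa_{2,n}^{1/2}$. For
$0\le\nu\le r$, define polynomials $P_{\nu,n}$ and random variables $V_{\nu,n}$ by
\[
\exp\Big(zx-\sum_{\nu=2}^{r}\kappa_{\nu,n}\frac{z^\nu}{\nu!}\Big)
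=\sum_{\nu=0}^rP_{\nu,n}(x)\frac{z^\nu}{\nu!}+O(z^{r+1}),\qquad
V_{\nu,n}=\frac1{\Pi_n}\sum_{u\in\T_n}P_{\nu,n}(S_u-\ell_n).
\]
The first polynomials are $1$, $x$, $x^2-s_n^2$ and $x^3-3s_n^2x-\kappa_{3,n}$. Thus $V_{0,n}=W_n$, and
$\nu=1,2,3$ give the martingales of \cite{GL18}.

\begin{prop}\label{propV}
Assume \eqref{mom} and $(M_{r/2})$. For $0\le\nu\le r$, the sequence $(V_{\nu,n},\D_n)$ is a
$\P_\xi$-martingale which converges a.s.\ to a finite limit $V_\nu$.
\end{prop}

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and let
$H_d=(-1)^d\phi^{(d)}/\phi$ be the Hermite polynomials. For $v=(v_0,\dots,v_r)\in\R^{r+1}$ and $s_n>0$,
define a signed measure $\cE^v_n$ by
\begin{equation}\label{defE}
\cE_n^v((-\infty,s_nt])=v_0\Phi(t)-\phi(t)\sum\frac{v_\nu}{\nu!\,s_n^\nu}\,H_{d-1}(t)
\prod_{m=1}^r\frac1{j_m!}\Big(\frac{\kappa_{m+2,n}}{(m+2)!\,s_n^{m+2}}\Big)^{j_m}.
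\end{equation}
The sum is over the integers $\nu,j_1,\dots,j_r\ge0$ whose \emph{weight} $\nu+\sum_m mj_m$ lies in
$[1,r]$, and $d=\nu+\sum_m(m+2)j_m$. We write $\cE_n$ when $v=(W,V_1,\dots,V_r)$. In that case
\eqref{defE} is the expression conjectured in \cite{GL18}. We also abbreviate $Z_n((-\infty,x])$ to
$Z_n(x)$, and likewise for $\cE_n$.

\begin{thm}\label{th1}
Assume \eqref{mom} and {\rm(C)}. If $r=1$, {\rm(NL)} may replace {\rm(C)}.
\begin{enumerate}
\item[(i)] The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $(M_{r/2})$ holds;
\item[(b)] $V_{r,n}$ converges a.s.\ in $\R$;
\item[(c)] there are real random variables $V_1,\dots,V_r$ such that, a.s.\ on $\{W>0\}$,
\begin{equation}\label{self}
\sup_{t\in\R}\Big|\frac{Z_n(\ell_n+s_nt)}{Z_n(\R)}-\frac{\cE_n(s_nt)}W\Big|=o(n^{-r/2}).
\end{equation}
\end{enumerate}
\item[(ii)] There are real random variables $V_1,\dots,V_r$ such that
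\begin{equation}\label{main}
\sup_{t\in\R}\Big|\frac{Z_n(\ell_n+s_nt)}{\Pi_n}-\cE_n(s_nt)\Big|=o(n^{-r/2})\quad\text{a.s.}
\end{equation}
if and only if both $(M_{r/2})$ and $(D_{r/2})$ hold.
\end{enumerate}
In both parts one can take for $V_\nu$ the limits in Proposition \ref{propV}. In particular,
\eqref{KS} with $\lambda=r/2$ gives \eqref{main}, and \eqref{KS} with $\lambda=(r/2-1)^+$ gives
\eqref{self}.
\end{thm}

For $r=1$ we obtain an exact criterion for the conclusion of \cite[Theorem 2.3]{GL16}.

\begin{cor}\label{cor}
Assume $\E|\widehat L_0|^3<\infty$ and {\rm(NL)}. Then a.s., uniformly in $t$,
\[
\sqrt n\Big[\frac{Z_n(\ell_n+s_nt)}{\Pi_n}-\Phi(t)W_n\Big]\longrightarrow
-\frac{\phi(t)V_1}{(\E\kappa_{2,1})^{1/2}}
+\frac{(\E\kappa_{3,1})(1-t^2)\phi(t)W}{6(\E\kappa_{2,1})^{3/2}} .
\]
One may replace $W_n$ by $W$, for one $t$ or for all $t$, if and only if $(D_{1/2})$ holds.
\end{cor}

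The second theorem is local. Its error term gains a factor $n^{-1/2}$ with no further moment of the
motion.

\begin{thm}\label{th2}
Assume \eqref{mom}, {\rm(C)} and $(M_{(r+1)/2})$. Fix $h>0$, and let $I$ range over all intervals of
length at most $h$.
\begin{enumerate}
\item[(i)] A.s.\ on $\{W>0\}$,
$\ \sup_I|Z_n(\ell_n+I)/Z_n(\R)-\cE_n(I)/W|=o(n^{-(r+1)/2})$.
\item[(ii)] We have $\sup_I|\Pi_n^{-1}Z_n(\ell_n+I)-\cE_n(I)|=o(n^{-(r+1)/2})$ a.s.\ if and only if
$(D_{r/2})$ holds. Both $(M_{(r+1)/2})$ and $(D_{r/2})$ follow from \eqref{KS} with $\lambda=r/2$.
\item[(iii)] Suppose that \eqref{KS} holds with $\lambda=r/2$, and that with positive probability
$G(\xi_0)$ has a nonzero absolutely continuous part. Then for each bounded Borel set $A$,
\[\Pi_n^{-1}Z_n(\ell_n+A)=\cE_n(A)+o(n^{-(r+1)/2})\quad\text{a.s.}\]
\end{enumerate}
\end{thm}

\begin{rem}
In a constant environment with offspring number $N$, and for $a>0$, summation and monotonicity give
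\[
(M_a)\iff\E N(\ln^+N)^a<\infty,\qquad (D_a)\iff\E[N;\ln N>x]=o(x^{-1-a}).
\]
The second condition is a form of Asmussen's criterion \cite{As} for $W-W_n=o(n^{-a})$, and it implies
the first. Now take $\P(N=k)\sim ck^{-2}(\ln k)^{-2-r/2}$. Then \eqref{KS} holds for all $\lambda<r/2$,
and $(M_{(r+1)/2})$ holds, but $(D_{r/2})$ fails. So $\lambda=r/2$ is optimal in Theorems \ref{th1}(ii)
and \ref{th2}(ii), even for the branching Wiener process.
\end{rem}

\begin{rem}
In a random environment no annealed moment with $\lambda>0$ is necessary. Let $g=g(\xi_0)\ge0$ be an
integrable integer variable. Let $\widehat N_0=2^{g+1}$ with quenched probability $2^{-g}$, and
$\widehat N_0=0$ otherwise. Then $(M_a)$ and $(D_a)$ hold for all $a$, whereas \eqref{KS} amounts to
$\E g^{1+\lambda}<\infty$. This explains the form of our conditions. All our necessity statements
concern the offspring laws, the hypotheses on the motion being fixed.
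\end{rem}

\begin{rem}
Taking $r=2$ in Theorem \ref{th2} and expanding the density of $\cE_n$ at $0$ gives the limit in
\cite[Theorem 2.4]{GL16}, where $V_2$ has the opposite sign. That theorem is stated for all bounded
measurable sets under Cram\'er's condition, but some restriction such as the one in (iii) is needed.
Indeed, take binary branching and the Cantor law, with characteristic function
$\prod_{j\ge1}\cos(3^{-j}\theta)$. Its modulus is at most $\cos(1/3)$ for $|\theta|\ge1$, so Cram\'er's
condition holds. It does not tend to $0$ along $3^j\pi$, so all convolution powers are singular, by the
Jessen--Wintner law of pure types. Hence some Borel set $A\subset[0,1]$ of measure one is a.s.\ never
visited.
\end{rem}

In the proofs we subtract from each displacement its quenched mean, so that $\ell_n=0$. The letters
$c,C$ denote positive constants. They may depend on $\xi$ in quenched estimates, and on the sample
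point in almost sure estimates.

\section{Notation and preliminary results}\label{s3}

\subsection{Notation}
Put $\mu_n=Z_n/\Pi_n$, $G_j=G(\xi_j)$ and $G_{k,n}=G_k*\dots*G_{n-1}$, with $G_{n,n}=\delta_0$. For a
finite signed measure $\pi$, write $\pi(f)=\int f\,d\pi$ and
$\widehat\pi(\theta)=\int e^{i\theta x}\pi(dx)$. Let $\varphi_j=\widehat G_j$ and
$\varphi_{k,n}=\widehat G_{k,n}$. A \emph{half-line} is a set $(-\infty,x)$, $(-\infty,x]$, $\emptyset$
or $\R$, and $\|\pi\|$ is the supremum of $|\pi(I)|$ over half-lines. This norm is translation
invariant, and convolution with a probability measure does not increase it.

Let $\K=\{1,2,4,8,\dots\}$. For $n\ge2$, define $k_n\in\K$ by $2k_n\le n<4k_n$, and put
\[
\theta_n=\frac{\ln n}{\sqrt n},\qquad
[f]_n=\int_{|\theta|\le\theta_n}|f(\theta)|\big(|\theta|^{-1}+\sqrt n\big)\,d\theta .
\]
A sequence is \emph{negligible} if it is $o(n^{-b})$ for every $b$. For a given $a>0$ we put
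$T_n=\Pi_n(n+1)^{-a}$. Note that $n^{-1}\ln T_n\to\alpha$ a.s.

We shall use the following classical facts.
\begin{enumerate}
\item[(F1)] Martingale differences satisfy $\E|\sum d_j|^p\le C\sum\E|d_j|^p$ for $1\le p\le2$
\cite{vBE}.
\item[(F2)] A series of adapted $[0,1]$-valued variables and the series of their conditional
expectations given the past converge on the same event, a.s.\ (L\'evy's Borel--Cantelli lemma).
\item[(F3)] For a random walk with finite positive mean, the expected number of visits to an interval of
given length is bounded, and the overshoots over positive levels are tight \cite[Chapters VI, XI,
XII]{Feller}.
\item[(F4)] Independent symmetric variables satisfy $\P(\max|X_i|>t)\le2\P(|\sum X_i|>t)$
\cite[Section V.5]{Feller}.
\item[(F5)] Let $\pi$ be a finite positive measure, and let $\pi'$ be a finite signed measure with the same
total mass and a continuous density bounded by $M$. For all $T>0$, with an absolute constant $C$,
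$\|\pi-\pi'\|\le C\int_{-T}^T|\widehat\pi-\widehat{\pi'}|\,|\theta|^{-1}d\theta+CM/T$
\cite[Chapter V]{Petrov}.
\end{enumerate}

\subsection{Two lemmas on the offspring laws}

\begin{lem}\label{lemM}
Let $a>0$.
\begin{enumerate}
\item[(a)] If $(M_a)$ holds, then a.s.\ $\sum_n\Pi_n\E_\xi[1\wedge(Y_n/T_n)^p]<\infty$ for all $p>1$.
\item[(b)] If $\sum_n\Pi_n\P_\xi(Y_n>T_n)<\infty$ with positive probability, then $(M_a)$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x_k(\xi_n)=k^ae^k\P_\xi(Y_n>e^k)$ for $k\ge1$, and $x_k=0$ for $k\le0$. Then
\begin{equation}\label{xk}
x_1\le1,\qquad x_{k+1}\le C_1x_k\quad(k\ge1),\qquad\text{with }C_1=2^ae .
\end{equation}
Let $J_n=\lfloor\ln T_n\rfloor$. It is a function of $\xi_0,\dots,\xi_{n-1}$, and $J_n/n\to\alpha$ a.s.

(a) By monotonicity in $p$ we may fix $p$. For large $n$,
\[
\E_\xi[1\wedge(Y_n/T_n)^p]\le e^{p(1-J_n)}+\sum_{k=1}^{J_n-1}e^{p(k+1-J_n)}\P_\xi(Y_n>e^k).
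\]
Also $\Pi_n\le CJ_n^ae^{J_n}$, and $J_n\le k(1+J_n-k)$ for $1\le k\le J_n$. With $\delta=(p-1)/2$ this
gives
\[
\Pi_n\E_\xi[1\wedge(Y_n/T_n)^p]\le Ce^{-\delta J_n}+Cy_{J_n}(\xi_n),\qquad
y_J:=\sum_{k\le J}e^{-\delta(J-k)}x_k .
\]

We claim that, with a deterministic constant,
\begin{equation}\label{runs}
\sum_J1\wedge y_J\le C\sum_k1\wedge x_k .
\end{equation}
Assume that the right side is finite, and use the subadditivity of $x\mapsto1\wedge x$. The indices
with $x_k\le1$ contribute at most $C\sum_kx_k\ind{x_k\le1}$. The other indices form finitely many
maximal runs of consecutive integers. On a run of length $l$ we have $x_k\le C_1^l$, by \eqref{xk}. So
this run contributes at most $l+\sum_{i\ge1}1\wedge(CC_1^le^{-\delta i})\le C'l$. This proves
\eqref{runs}.

Let $F_n=\{\alpha n/2\le J_n\le2\alpha n\}$. On $F_n\cap\{J_n=J\}$ with $J\ge1$, the random walk
$\ln\Pi_n$ lies within a deterministic distance of $J+a\ln J$. By (F3), $\sum_n\P(F_n,J_n=J)$ is
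therefore bounded in $J$. Since $\xi_n$ is independent of $J_n$, \eqref{runs} and $(M_a)$ give
\[
\E\sum_n\mathbf 1_{F_n}\big(1\wedge y_{J_n}(\xi_n)\big)\le C\sum_J\E[1\wedge y_J(\xi_0)]<\infty .
\]
As $F_n$ holds a.s.\ for all large $n$, part (a) follows.

(b) Put $b_k=\E[1\wedge x_k(\xi_0)]$, so that $b_{k+1}\le C_1b_k$ for $k\ge1$. For large $n$ we have
$x_{J_n+1}(\xi_n)\le C\Pi_n\P_\xi(Y_n>T_n)$. By (F2) there is an $M$ such that
$F=\{\sum_nb_{J_n+1}\le M\}$ has probability $2\varepsilon>0$.

Let $\tau_k=\min\{n:\ln\Pi_n>k+a\ln k\}$. Then $\tau_k/k\to1/\alpha$ a.s., so the variables
$J_{\tau_k}-k$ are tight by (F3). Choose an integer $L$ such that each event
$E_k=\{|J_{\tau_k}-k|\le L\}$ has probability at least $1-\varepsilon$. On $E_k$ with $k>L$ we have
$b_{k+L+1}\le C_1^{2L}b_{J_{\tau_k}+1}$. For a given $n$, the event $E_k\cap\{\tau_k=n\}$ occurs for at
most $2L+1$ values of $k$. Hence
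\[
\varepsilon\sum_{k>L}b_{k+L+1}\le\E\Big[\mathbf 1_F\sum_{k>L}b_{k+L+1}\mathbf 1_{E_k}\Big]
\le(2L+1)C_1^{2L}M .\qedhere
\]
\end{proof}

\begin{lem}\label{lemD}
The implication \eqref{impl} holds. Moreover, let $t_j=t_j(\xi)$ satisfy $j^{-1}\ln t_j\to\alpha$ a.s.
Then $(D_a)$ is equivalent to $\sum_{j\ge n}\E_\xi[Y_j;Y_j>t_j]=o(n^{-a})$ a.s.
\end{lem}

\begin{proof}
Take $a=1+\lambda$ in the definition of $x_k$. Then
\[
1\wedge x_k(\xi_0)\le\ind{m_0<e^{-k/2}}+k^ae^k\,\P_\xi(Y_0>e^k,\ \ln\widehat N_0>k/2).
\]
The sum over $k$ is at most $2\ln^-m_0+2^{a+1}\E_\xi[Y_0(\ln^+\widehat N_0)^a]$, which is integrable.
This gives $(M_{1+\lambda})$. Next, a.s.\ $m_j\ge e^{-j/2}$ for large $j$, and then $Y_j>e^j$ forces
$\ln\widehat N_j>j/2$. The series $\sum_jj^\lambda\E_\xi[Y_j;\ln\widehat N_j>j/2]$ has finite mean, and
$(D_\lambda)$ follows.

For the second assertion, let $D(c)$ denote $(D_a)$ with $e^{cj}$ in place of $e^j$. Clearly $D(c)$
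implies $D(c')$ for $c'>c$. It also implies $D(c/2)$. To see this, apply it to $(\xi_{2i})_i$ and to
$(\xi_{2i+1})_i$, which have the law of $\xi$, and add the results. So all the $D(c)$ with $c>0$ are
equivalent. Finally, $e^{\alpha j/2}\le t_j\le e^{2\alpha j}$ for large $j$.
\end{proof}

\subsection{Truncation}
Fix the environment. For $|u|=j$ put
\[
w_u=N_u/\Pi_{j+1},\qquad\gamma_j(p)=\Pi_j\,\E_\xi w_u^p .
\]
Thus $w_u$ is the $\mu_{j+1}$-mass of the children of $u$. We call the process \emph{$a$-regular} if,
for some constant $C_0$,
\begin{equation}\label{reg}
w_u\le C_0(|u|+1)^{-a}\ \text{ for all }u,\qquad
\sum_j(j+1)^{pa}\gamma_j(p)<\infty\ \text{ for all }p\in(1,2].
\end{equation}
For an integer $K\ge1$, let $\widetilde Z$ be the process with the same displacements and with offspring
numbers $\widetilde N_u=N_u\ind{N_u\le Km_jT_j}$, $|u|=j$. Quantities attached to it carry a tilde. Put
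\[
\rho_j=\E_\xi[Y_j;Y_j>KT_j],\qquad c_n=\prod_{j<n}(1-\rho_j),\qquad
\Omega_K=\{\widetilde Z_n=Z_n\text{ for all }n\}.
\]
Then $\widetilde\Pi_n=c_n\Pi_n$, so that
\begin{equation}\label{tilde}
\mu_n=c_n\widetilde\mu_n\quad\text{on }\Omega_K .
\end{equation}

\begin{lem}\label{lemT}
Assume $(M_a)$ with $a>0$. For a.e.\ $\xi$ we have $\P_\xi(\Omega_K)\to1$ as $K\to\infty$. Moreover,
for all large $K$, $\sum_j\rho_j\le1/2$ and $\widetilde Z$ is $a$-regular.
\end{lem}

\begin{proof}
We have $\P_\xi(\Omega_K^c)\le\sum_j\Pi_j\P_\xi(Y_j>KT_j)$. For $K=1$ this series converges by Lemma
\ref{lemM}(a), and $\sum_j\rho_j$ converges by $(D_0)$ and Lemma \ref{lemD}. By dominated convergence,
both sums tend to $0$ as $K\to\infty$. Once $\sum_j\rho_j\le1/2$ we have $c_\infty\ge1/2$, and therefore
\[
\widetilde w_u\le2K(j+1)^{-a}\Big(1\wedge\frac{N_u}{m_jT_j}\Big),\qquad|u|=j .
\]
Now \eqref{reg} follows from Lemma \ref{lemM}(a).
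\end{proof}

\subsection{The Edgeworth expansion for the motion}
Assume \eqref{mom} and put $\beta_j=\int|x|^{r+2}G_j(dx)$. The strong law of large numbers and
Rosenthal's inequality give, for a.e.\ $\xi$ and $\nu\le r+2$,
\begin{equation}\label{slln}
\sum_{j<n}\beta_j\le Cn,\qquad\beta_n=o(n),\qquad\frac{\kappa_{\nu,n}}n\to\E\kappa_{\nu,1},\qquad
\int|x|^{r+2}G_{0,n}(dx)\le Cn^{1+r/2}.
\end{equation}
Under (NL) we have $\E\kappa_{2,1}>0$. The Fourier transform of $H_d\phi$ is $(i\theta)^de^{-\theta^2/2}$,
so
\begin{equation}\label{hatE}
\widehat{\cE^v_n}(\theta)=e^{-s_n^2\theta^2/2}\sum_{\text{weight}\le r}\frac{v_\nu(i\theta)^\nu}{\nu!}
\prod_{m=1}^r\frac{g_m^{j_m}}{j_m!},\qquad g_m=\frac{\kappa_{m+2,n}(i\theta)^{m+2}}{(m+2)!}.
\end{equation}
For $v$ in a bounded set, it follows that $\|\cE_n^v\|=O(1)$, that the density of $\cE^v_n$ is
$O(n^{-1/2})$ uniformly, and that $\int_{|\theta|\ge\theta_n/2}|\widehat{\cE^v_n}|\,d\theta$ is
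negligible. Put $Q_v(\theta)=\sum_{\nu\le r}v_\nu(i\theta)^\nu/\nu!$. The next lemma adapts the classical
estimates of \cite[Chapter VI]{Petrov}.

\begin{lem}\label{lemE}
Assume \eqref{mom} and {\rm(NL)}. For a.e.\ $\xi$ the following hold.
\begin{enumerate}
\item[(a)] $|\varphi_{k_n,n}(\theta)|\le e^{-cn\theta^2}$ for $|\theta|\le\theta_n$ and $n$ large.
\item[(b)] $[\varphi_{0,n}Q_v-\widehat{\cE^v_n}]_n=o(n^{-r/2})$, uniformly for $v$ in bounded sets.
\item[(c)] $\int_{\theta_n\le|\theta|\le T}|\varphi_{k_n,n}(\theta)|\,\theta^{-2}d\theta$ is negligible
for each $T<\infty$. Under {\rm(C)} this holds also for $T=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|\theta|\le\theta_n$ and $\delta_j=|\theta|\beta_j^{1/(r+2)}$. Since $r+2\ge3$, \eqref{slln} gives
$\max_{j<n}\delta_j\to0$ uniformly in $\theta$. Apply Taylor's formula to $\varphi_j$ and then to the
logarithm. This shows that $\ln\varphi_j(\theta)$ differs from its Taylor polynomial of degree $r+2$ by
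at most
\[
C|\theta|^{r+2}\int|x|^{r+2}(1\wedge\theta_n|x|)\,G_j(dx)+C\delta_j^{r+3}.
\]
The sum of these errors over $j<n$ is $o(n)|\theta|^{r+2}$. For the second term this follows from
\eqref{slln}. For the first, replace $\theta_n$ by a fixed $\varepsilon$, apply the strong law, and let
$\varepsilon\to0$. Hence, uniformly in $k\le n$ and $|\theta|\le\theta_n$,
\begin{equation}\label{logphi}
\varphi_{k,n}(\theta)=\exp\Big(\sum_{\nu=2}^{r+2}(\kappa_{\nu,n}-\kappa_{\nu,k})\frac{(i\theta)^\nu}{\nu!}
+o(n)|\theta|^{r+2}\Big).
\end{equation}
As $s_n^2-s_{k_n}^2\ge cn$ for large $n$, this gives (a).

For (b), put $z=|\theta|\sqrt n\le\ln n$. Then $g_m=O(n^{-m/2}z^{m+2})$, which tends to $0$ uniformly, and
$v_\nu\theta^\nu=O(n^{-\nu/2}z^\nu)$. Take $k=0$ in \eqref{logphi}, expand $\exp(\sum_m g_m)$ to order $r$,
and multiply by $Q_v$. The monomials of weight at most $r$ give \eqref{hatE}. What remains is bounded by
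$o(n^{-r/2})\,z(1+z)^Ce^{-cz^2}$. Integration against $(z^{-1}+1)\,dz$ gives (b).

For (c), note that $\chi$ is the characteristic function of a nondegenerate law. By (NL), there is a
deterministic $c>0$ with $\chi(\theta)\le e^{-c(\theta^2\wedge1)}$ on $[-T,T]$. Under (C) such a bound holds
on $\R$. By independence, in the range of integration,
\[
\E|\varphi_{k_n,n}(\theta)|\le\chi(\theta)^{n/4}\le e^{-c(\ln n)^2/4}.
\]
So the integrals in (c), multiplied by any power of $n$, have summable means.
\end{proof}

\section{Convergence of the martingales $\{(V_{\nu,n},\D_n)\}$}\label{s4}

For $u\in\T_j$, let $\zeta_u=\Pi_{j+1}^{-1}\sum_{i\le N_u}\delta_{S_{ui}}$, a measure of mass $w_u$.
Given $\D_j$ these measures are independent, and
\[
\Delta_j:=\mu_{j+1}-\mu_j*G_j=\sum_{u\in\T_j}\big(\zeta_u-\E_\xi[\zeta_u\mid\D_j]\big).
\]

\begin{lem}\label{lemLp}
Let $1<p\le2$. For functions $f_j$ which are not random under $\P_\xi$,
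\[
\E_\xi\Big|\sum_{j=k}^{n-1}\Delta_j(f_j)\Big|^p\le C\sum_{j=k}^{n-1}\gamma_j(p)\,G_{0,j+1}(|f_j|^p).
\]
If instead each $f_j$ is $\D_j$-measurable with $|f_j|\le1$, the left side is at most
$C\sum_{j=k}^{n-1}\gamma_j(p)$.
\end{lem}

\begin{proof}
Apply (F1) to the sum over $j$ and then, given $\D_j$, to the sum over $u$. This bounds the left side by
$C\sum_j\E_\xi\sum_{u\in\T_j}|\zeta_u(f_j)|^p$. Jensen's inequality gives
$|\zeta_u(f)|^p\le w_u^{p-1}\zeta_u(|f|^p)$. Since $N_u$ is independent of the displacements,
\[
\E_\xi\Big[\sum_{u\in\T_j}|\zeta_u(f_j)|^p\Bigm|\D_j\Big]\le\gamma_j(p)\,(\mu_j*G_j)(|f_j|^p).
\]
Both bounds follow, because $\E_\xi\mu_j=G_{0,j}$.
\end{proof}

The definition of cumulants and \eqref{slln} give, for $\nu\le r$,
\begin{equation}\label{app}
\int P_{\nu,j+1}(x+y)\,G_j(dy)=P_{\nu,j}(x),\qquad|P_{\nu,j}(x)|\le C(|x|+\sqrt j)^\nu .
\end{equation}
Hence $V_{\nu,j+1}-V_{\nu,j}=\Delta_j(P_{\nu,j+1})$, and $(V_{\nu,n})$ is a $\P_\xi$-martingale.

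\begin{lem}\label{lemV}
Assume \eqref{slln}, and let the process be $a$-regular with $a\ge r/2$. For $0\le\nu\le r$, the limit
$V_\nu$ exists and $V_\nu-V_{\nu,n}=o(n^{(\nu-r)/2})$ a.s. Moreover $\E_\xi W=1$.
\end{lem}

\begin{proof}
Take $p=(r+2)/(r+1)$. By \eqref{app} and \eqref{slln},
$G_{0,j+1}(|P_{\nu,j+1}|^p)\le C(j+1)^{p\nu/2}$. By Lemma \ref{lemLp} and \eqref{reg}, the martingale
$\sum_{j<n}(j+1)^{(r-\nu)/2}(V_{\nu,j+1}-V_{\nu,j})$ is bounded in $L^p$, so it converges a.s. Abel
summation gives the existence of $V_\nu$ and the rate. In the same way $(W_n)$ is bounded in $L^p$,
whence $\E_\xi W=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propV}]
Truncate with $a=r/2$ and apply Lemma \ref{lemV} to $\widetilde Z$. By \eqref{tilde},
\begin{equation}\label{Vtilde}
V_{\nu,n}=c_n\widetilde V_{\nu,n}\longrightarrow c_\infty\widetilde V_\nu\quad\text{a.s.\ on }\Omega_K .
\end{equation}
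Now let $K\to\infty$ and use Lemma \ref{lemT}.
\end{proof}

Since $W\ge c_\infty\widetilde W$, the case $r=1$ also recovers the known fact that $\P_\xi(W>0)>0$ for
a.e.\ $\xi$.

\section{Proof of Theorem \ref{th1}}\label{s5}

\subsection{A key decomposition}
In this subsection and the next, we fix an environment for which \eqref{slln} and the conclusions of
Lemma \ref{lemE} hold. We suppose that \emph{the process is $a$-regular for some $a\ge r/2$}. The
results will be applied to $\widetilde Z$. With $k=k_n$ and $\mathbf V_k=(V_{0,k},\dots,V_{r,k})$, write
\begin{equation}\label{dec}
\mu_n-\cE_n=\mathbb A_n+\mathbb B_n+\mathbb C_n,
\end{equation}
where
\[
\mathbb A_n=\mu_n-\mu_k*G_{k,n},\qquad
\mathbb B_n=\mu_k*G_{k,n}-\cE_n^{\mathbf V_k},\qquad
\mathbb C_n=\cE_n^{\mathbf V_k}-\cE_n .
\]
Each term is handled by one lemma. The first lemma uses no hypothesis on the motion.

\begin{lem}\label{lemA}
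$\|\mathbb A_n\|=o(n^{-a})$ a.s.
\end{lem}

\begin{lem}\label{lemB}
$[\widehat{\mathbb B}_n]_n=o(n^{-r/2})$ and $\|\mathbb B_n\|=o(n^{-r/2})$ a.s.
\end{lem}

\begin{lem}\label{lemC}
A.s., $\|\mathbb C_n\|=o(n^{-r/2})$, and the density of $\mathbb C_n$ is $o(n^{-(r+1)/2})$ uniformly.
\end{lem}

\subsection{Proofs of the three lemmas}

\begin{proof}[Proof of Lemma \ref{lemA}]
We begin with a bracketing bound. Let $\beta$ be a finite positive measure and $R\ge1$ an integer. Using
quantiles, choose $-\infty=x_0<x_1\le\dots\le x_{R-1}<x_R=\infty$ so that each interval $(x_{i-1},x_i)$
has $\beta$-mass at most $\beta(\R)/R$. Let $\mathcal J(\beta,R)$ be the family of these $R$ intervals.
Let $\mathcal I(\beta,R)$ be the family of the at most $2R$ half-lines ending at some $x_i$. Any other
half-line lies between two members of $\mathcal I(\beta,R)$ whose difference is in $\mathcal J(\beta,R)$.
Hence all finite positive measures $A,B$ satisfy
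\begin{equation}\label{brack}
\|A-B\|\le\max_{I\in\mathcal I(\beta,R)}|(A-B)(I)|+\max_{J\in\mathcal J(\beta,R)}B(J).
\end{equation}

Fix $k\in\K$. Below, $k\le j<4k$ and $k\le n\le4k$. Put
\[
p=\tfrac{19}{18},\qquad\bar w=C_0k^{-a},\qquad\varepsilon_k=\bar w^{-p}\sum_j\gamma_j(p),\qquad
X_n=\mu_n-\mu_k*G_{k,n}=\sum_{j<n}\Delta_j*G_{j+1,n}.
\]
By \eqref{reg}, $w_u\le\bar w$ for $|u|\ge k$, and $\sum_{k\in\K}\varepsilon_k<\infty$. It suffices to show
that $\max_n\|X_n\|=o(\bar w)$ a.s.\ along $\K$. Lemma \ref{lemLp} gives
\begin{equation}\label{crude}
\E_\xi|X_n(f)|\le C\bar w\,\varepsilon_k^{1/p}\le Ck^{-a}\qquad
\text{if $f$ is $\D_k$-measurable and }|f|\le1 .
\end{equation}

\medskip\noindent{\bf Step 1. Sorting the families by size.}
Let $L$ be the least integer with $4^L\ge k^a$. Say that $u$ has level $l\in\{0,\dots,L-1\}$ if
$2^{-9(l+1)}<w_u/\bar w\le2^{-9l}$, and level $L$ if $w_u/\bar w\le2^{-9L}$. For $|u|=j$ put
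$\pi_{j,l}=\Pi_j\E_\xi[w_u;u\text{ has level }l]$, and define
\[
\Delta_j^l=\sum_{u\in\T_j\text{ of level }l}\zeta_u-\pi_{j,l}\,\mu_j*G_j,\qquad
X_n^l=\sum_{j<n}\Delta_j^l*G_{j+1,n}.
\]
Then $\E_\xi[\Delta^l_j\mid\D_j]=0$ and $X_n=\sum_{l\le L}X_n^l$. Write $v=w_u/\bar w$. At a level $l<L$ we
have $v\le2^{(l+1)/2}v^p$, and at any level $l\le L$ we have $v^2\le2^{-8l}v^p$. The first inequality
gives
\begin{equation}\label{mass}
\sum_j\pi_{j,l}\le2^{(l+1)/2}\,\bar w\,\varepsilon_k\qquad(l<L).
\end{equation}
The second one and orthogonality give, for $\D_k$-measurable $f_j$ with $|f_j|\le1$,
\begin{equation}\label{var}
\E_\xi\Big|\sum_j\Delta_j^l(f_j)\Big|^2\le\sum_j\Pi_j\E_\xi[w_u^2;u\text{ has level }l]
\le2^{-8l}\,\bar w^2\varepsilon_k\qquad(l\le L).
\end{equation}

\medskip\noindent{\bf Step 2. The levels $l<L$.}
The sequence $(X_n^l)_n$ is not a martingale, but it is an average of translates of martingales. For a
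real sequence $y=(y_j)$, put
\[
M_n^y=\sum_{j<n}\Delta_j^l*\delta_{-y_{j+1}} .
\]
Let $\E'$ denote expectation when $y$ is an auxiliary random walk, independent of the process, with
$y_k=0$ and independent steps $y_{j+1}-y_j$ of law $G_j$. Then $X_n^l=\E'[M_n^y*\delta_{y_n}]$, so
\begin{equation}\label{dil}
\max_n\|X_n^l\|\le\E'\max_n\|M_n^y\| .
\end{equation}

Fix $y$. We have $M_n^y=A_n-B_n$, where $A_n$ and $B_n$ are positive measures and
\[
B_n\le B:=\sum_j\pi_{j,l}\,\mu_j*G_j*\delta_{-y_{j+1}} .
\]
Apply \eqref{brack} with $R=2^l$ and with the $\D_k$-measurable measure
$\beta=\sum_j\pi_{j,l}\,\mu_k*G_{k,j+1}*\delta_{-y_{j+1}}$. We get $\max_n\|M_n^y\|\le U_l+U_l'$, where
\[
U_l=\max_{I\in\mathcal I(\beta,R)}\max_n|M_n^y(I)|,\qquad U_l'=\max_{J\in\mathcal J(\beta,R)}B(J).
\]
Each $(M_n^y(I))_n$ is a martingale. By Doob's inequality and \eqref{var},
\[
\E_\xi U_l^2\le C\,2^{-7l}\,\bar w^2\varepsilon_k .
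\]
Next, $\beta(J)\le2^{-l}W_k\sum_j\pi_{j,l}$, and $(B-\beta)(J)=\sum_j\pi_{j,l}X_j(f_j)$ with
$f_j(x)=G_j(J+y_{j+1}-x)$. Using \eqref{crude} for each of the $2^l$ intervals $J$, then $4^l<k^a$ and
\eqref{mass}, we find
\[
\E_\xi U_l'\le\big(2^{-l}+C2^lk^{-a}\big)\sum_j\pi_{j,l}\le C\,2^{-l/2}\,\bar w\,\varepsilon_k .
\]
These bounds do not depend on $y$. Put $U=\sum_{l<L}\E'U_l$ and $U'=\sum_{l<L}\E'U_l'$. By \eqref{dil}
and Minkowski's inequality,
\[
\sum_{l<L}\max_n\|X_n^l\|\le U+U',\qquad\E_\xi U^2\le C\bar w^2\varepsilon_k,\qquad
\E_\xi U'\le C\bar w\,\varepsilon_k .
\]

\medskip\noindent{\bf Step 3. The level $L$, and conclusion.}
For each $n$, apply \eqref{brack} with $A=\mu_n$, $B=\beta=\mu_k*G_{k,n}$ and $R=\lceil k^{2a}\rceil$.
This gives
\[
\max_n\|X_n\|\le U+U'+U''+W_kk^{-2a},\qquad
U''=\max_n\ \max_{I\in\mathcal I(\mu_k*G_{k,n},R)}|X_n^L(I)| .
\]
The last maximum has at most $Ck^{1+2a}$ terms. Since $a\ge1/2$, we have
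$2^{-8L}\le k^{-4a}\le k^{-1-2a}$. So \eqref{var} gives $\E_\xi(U'')^2\le C\bar w^2\varepsilon_k$.
Consequently
\[
\sum_{k\in\K}\E_\xi\big[(U/\bar w)^2+U'/\bar w+(U''/\bar w)^2\big]\le C\sum_{k\in\K}\varepsilon_k<\infty .
\]
Thus $U$, $U'$ and $U''$ are $o(\bar w)$ a.s.\ along $\K$. The same is true of $W_kk^{-2a}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
Define
\[
e_j(\theta,x)=e^{i\theta x}-\varphi_{0,j}(\theta)\sum_{\nu=0}^rP_{\nu,j}(x)\frac{(i\theta)^\nu}{\nu!},\qquad
R_j(\theta)=\mu_j(e_j(\theta,\cdot))=\widehat\mu_j(\theta)-\varphi_{0,j}(\theta)Q_{\mathbf V_j}(\theta).
\]
With $k=k_n$ we then have
\begin{equation}\label{Bhat}
\widehat{\mathbb B}_n=\varphi_{k,n}R_k+\Big(\varphi_{0,n}Q_{\mathbf V_k}-\widehat{\cE_n^{\mathbf V_k}}\Big).
\end{equation}
The vectors $\mathbf V_k$ are a.s.\ bounded, so Lemma \ref{lemE}(b) deals with the second term.

For the first term, we claim that for $j\ge1$ and all real $\theta,x$,
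\begin{equation}\label{ej}
|e_j(\theta,x)|\le C(|\theta|\Lambda)^{r+1},\qquad\text{where }\Lambda=|x|+\sqrt j .
\end{equation}
If $|\theta|\Lambda\ge1$, this follows at once from \eqref{app}. Suppose that $|\theta|\Lambda\le1$. By the
definition of $P_{\nu,j}$, the $\theta$-derivatives of $e_j$ of orders $0,\dots,r$ vanish at $0$. By
\eqref{slln}, $|\varphi_{0,j}^{(m)}|\le Cj^{m/2}$ for $m\le r+1$. Leibniz's rule and \eqref{app} then bound
the derivative of $e_j$ of order $r+1$ by $C\Lambda^{r+1}$ on $[-1/\Lambda,1/\Lambda]$. This proves
\eqref{ej}.

By \eqref{app}, $\int e_{j+1}(\theta,x+y)G_j(dy)=\varphi_j(\theta)e_j(\theta,x)$. Since $R_0=0$, it follows
that
\[
R_k(\theta)=\sum_{j=0}^{k-1}\varphi_{j+1,k}(\theta)\,\Delta_j(e_{j+1}(\theta,\cdot)).
\]
Take $p=(r+2)/(r+1)$. Lemma \ref{lemLp}, \eqref{ej} and \eqref{slln} give
\[
\E_\xi|R_k(\theta)|^p\le C(|\theta|\sqrt k)^{p(r+1)}k^{-pr/2}\eta_k,\qquad
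\eta_k:=\sum_{j=0}^{k-1}\Big(\frac{j+1}k\Big)^{p/2}(j+1)^{pr/2}\gamma_j(p).
\]
Exchanging the sums and using \eqref{reg}, we see that $\sum_{k\in\K}\eta_k<\infty$. By Lemma
\ref{lemE}(a), for all large $n$ with $k_n=k$,
\[
[\varphi_{k,n}R_k]_n\le I_k:=\int_\R|R_k(\theta)|\,e^{-ck\theta^2}\big(|\theta|^{-1}+2\sqrt k\big)\,d\theta .
\]
Minkowski's inequality gives $\E_\xi(k^{r/2}I_k)^p\le C\eta_k$. So $I_k=o(k^{-r/2})$ a.s.\ along $\K$, and
the first assertion follows from \eqref{Bhat}.

The measures $\mu_k*G_{k,n}$ and $\cE_n^{\mathbf V_k}$ both have mass $W_k$. By (F5),
\[
\|\mathbb B_n\|\le C[\widehat{\mathbb B}_n]_n
+C\int_{\theta_n\le|\theta|\le T}\Big(W_k|\varphi_{k,n}|+\big|\widehat{\cE_n^{\mathbf V_k}}\big|\Big)
\frac{d\theta}{|\theta|}+\frac C{T\sqrt n},
\]
with $C$ independent of $T$ and $n$. Under (C), take $T=n^r$. The integral is negligible by Lemma
\ref{lemE}(c), and the second assertion follows. If $r=1$ and only (NL) holds, keep $T$ fixed. We get
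$\limsup_n\sqrt n\|\mathbb B_n\|\le C/T$, and we let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemC}]
By Lemma \ref{lemV}, $(V_{\nu,k_n}-V_\nu)/s_n^\nu=o(n^{-r/2})$ for $0\le\nu\le r$. Insert this in
\eqref{defE}, which is linear in $v$, and in its derivative.
\end{proof}

\subsection{Sufficiency of the conditions}\label{s53}
We return to the original process. Assume $(M_a)$ for some $a\ge r/2$, and truncate with this $a$ and a
large $K$. By \eqref{dec} and the three lemmas, $\|\widetilde\mu_n-\widetilde\cE_n\|=o(n^{-r/2})$ a.s. Put
$q_n=c_n/c_\infty$. By \eqref{tilde} and \eqref{Vtilde}, a.s.\ on $\Omega_K$,
\begin{equation}\label{core}
\|\mu_n-q_n\cE_n\|=o(n^{-r/2}),\qquad\text{and in particular}\quad W_n=q_nW+o(n^{-r/2}).
\end{equation}
Since $\sum_j\rho_j\le1/2$, we also have
\begin{equation}\label{qn}
\sum_{j\ge n}\rho_j\le q_n-1\le2\sum_{j\ge n}\rho_j .
\end{equation}

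On $\Omega_K\cap\{W>0\}$, \eqref{core} gives $q_n/W_n=1/W+o(n^{-r/2})$, and hence \eqref{self}. Let
$K\to\infty$. Together with Proposition \ref{propV}, this shows that (a) implies (b) and (c).

If $(D_{r/2})$ also holds, then $q_n-1=o(n^{-r/2})$ by \eqref{qn} and Lemma \ref{lemD}. So \eqref{core}
gives \eqref{main}. Conversely, suppose that $W_n-W=o(n^{-r/2})$ a.s. For a.e.\ $\xi$ we can choose a large
$K$ with $\P_\xi(\Omega_K\cap\{W>0\})>0$. As $q_n$ depends only on $\xi$ and $K$, \eqref{core} forces
$q_n-1=o(n^{-r/2})$. Then $(D_{r/2})$ follows from \eqref{qn} and Lemma \ref{lemD}. Thus, under
$(M_{r/2})$,
\begin{equation}\label{WD}
W_n-W=o(n^{-r/2})\ \text{ a.s.}\quad\Longleftrightarrow\quad(D_{r/2}).
\end{equation}

Since $(M_{1/2})$ always holds, Corollary \ref{cor} follows from \eqref{core}, \eqref{slln} and
\eqref{WD} with $r=1$. In particular, for every interval $J$,
\begin{equation}\label{clt}
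\mu_n(s_nJ)\longrightarrow W\int_J\phi(t)\,dt\quad\text{a.s.}
\end{equation}

\subsection{Necessity of the conditions}
The next lemma shows that one large family cannot be compensated by the rest of its generation.

\begin{lem}\label{lemN}
Let $a>0$ and let $J$ be a compact interval of positive length. Let the real functions $f_n$ and the
numbers $d_n$ be $\D_n$-measurable. Suppose that, a.s.\ on $\{W>0\}$, we have
$\mu_{n+1}(f_n)-d_n=o(n^{-a})$ and, for all large $n$ and all $x\in s_nJ$,
\begin{equation}\label{fn}
1\le|f_n(x)|\le C,\qquad\int|f_n(x+y)-f_n(x)|\,G_n(dy)\le\tfrac14 .
\end{equation}
Then $(M_a)$ holds.
\end{lem}

\begin{proof}
Write $\P_n=\P_\xi(\cdot\mid\D_n)$ and $t_n=(n+1)^{-a}/6$. We argue on $\{W>0\}$. By (F2), the numbers
$p_n=\P_n(|\mu_{n+1}(f_n)-d_n|>t_n)$ are summable. Under $\P_n$, $\mu_{n+1}(f_n)$ is the sum of the
independent variables $z_u=\zeta_u(f_n)$, $u\in\T_n$. Let $(z_u')$ be an independent copy of $(z_u)$.
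By (F4),
\[
1-\exp\Big(-\sum_{u\in\T_n}\P_n(|z_u-z_u'|>2t_n)\Big)\le\P_n\Big(\max_u|z_u-z_u'|>2t_n\Big)\le4p_n .
\]
Hence
\begin{equation}\label{sumz}
\sum_n\sum_{u\in\T_n}\P_n(|z_u-z_u'|>2t_n)<\infty .
\end{equation}

Let $n$ be large and $S_u\in s_nJ$. Given $\D_n$ and $N_u$, the mean of $|z_u-w_uf_n(S_u)|$ is at most
$w_u/4$, by \eqref{fn}. So $|z_u|\ge w_u/2$ with conditional probability at least $1/2$. Moreover
$w_u>6t_n$ exactly when $N_u/m_n>T_n$. Finally, the $\P_n$-mean of $|z_u'|$ is at most
$(C+1)/\Pi_n\le t_n/2$, so $\P_n(|z_u'|\le t_n)\ge1/2$. Together these facts give
\[
\P_n(|z_u-z_u'|>2t_n)\ge\tfrac14\,\P_\xi(Y_n>T_n).
\]
By \eqref{clt} there are at least $c\Pi_n$ such particles $u$. So \eqref{sumz} shows that
$\sum_n\Pi_n\P_\xi(Y_n>T_n)<\infty$ with positive probability, and Lemma \ref{lemM}(b) applies.
\end{proof}

We use the lemma with $a=r/2$. Note that $\int|y/s_n|^{r+2}G_n(dy)\to0$ by \eqref{slln}.

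\medskip\noindent{\bf (b) implies (a).}
For $s_n>0$ take $f_n=s_n^{-r}P_{r,n+1}$ and $d_n=s_n^{-r}V_{r,n}$. Then
\[
\mu_{n+1}(f_n)-d_n=s_n^{-r}(V_{r,n+1}-V_{r,n})=o(n^{-r/2}).
\]
By \eqref{slln}, the coefficients of the polynomial $t\mapsto f_n(s_nt)$ converge to those of $H_r$. So
\eqref{fn} holds for any compact interval $J$ on which $H_r\ge2$.

\medskip\noindent{\bf (c) implies (a).}
For any $v\in\R^{r+1}$, the measure $\cE^v_{n+1}-\cE^v_n*G_n$ has mass zero. Fourier inversion gives
\[
\|\cE^v_{n+1}-\cE^v_n*G_n\|\le\frac1{2\pi}\int\big|\widehat{\cE^v_{n+1}}-\varphi_n\widehat{\cE^v_n}\big|
\frac{d\theta}{|\theta|}=o(n^{-r/2}).
\]
Indeed, on $|\theta|\le\theta_{n+1}$ Lemma \ref{lemE}(b) compares both terms with $\varphi_{0,n+1}Q_v$, and
the rest of the integral is negligible. Put $\bar\mu_n=\mu_n/W_n$, with $0/0=0$. Then \eqref{self} yields
$\|\bar\mu_{n+1}-\bar\mu_n*G_n\|=o(n^{-r/2})$ a.s.\ on $\{W>0\}$.

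Let $I=(-\infty,0]$ and $b_n=(\bar\mu_n*G_n)(I)$. Then $b_n\to1/2$ on $\{W>0\}$. Take
$f_n=3(\mathbf 1_I-b_n)$, $d_n=0$ and $J=[1,2]$. Condition \eqref{fn} holds, and
\[
\mu_{n+1}(f_n)=3W_{n+1}(\bar\mu_{n+1}(I)-b_n)=o(n^{-r/2}).
\]
This completes the proof of part (i).

\medskip\noindent{\bf Necessity in part (ii).}
Letting $t\to\infty$ in \eqref{main} gives $W_n-W=o(n^{-r/2})$. So \eqref{main} implies \eqref{self}, and
hence $(M_{r/2})$. Then \eqref{WD} gives $(D_{r/2})$. The last sentence of the theorem follows from
\eqref{impl}.\qed

\section{Proof of Theorem \ref{th2}}\label{s6}

We use the decomposition \eqref{dec} again. In the two lemmas below, the environment is fixed outside a
null set.

\begin{lem}\label{lemI}
Assume \eqref{mom} and {\rm(C)}. If the process is $(r+1)/2$-regular, then a.s.\
$(\mu_n-\cE_n)(I)=o(n^{-(r+1)/2})$, uniformly over intervals $I$ of length at most $h$.
\end{lem}

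\begin{lem}\label{lemBorel}
Assume that the motion is as in Theorem \ref{th2}(iii). If the process is $(1+r/2)$-regular, then
$(\mu_n-\cE_n)(A)=o(n^{-(r+1)/2})$ a.s.\ for each bounded Borel set $A$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemI}]
Lemmas \ref{lemA} and \ref{lemC} cover $\mathbb A_n$ and $\mathbb C_n$. To treat $\mathbb B_n$, let $I$ have
endpoints $x\le y$, and put $\delta=n^{-r}$. Let $f_\pm$ be the convolution of
$\mathbf 1_{[x\mp\delta,\,y\pm\delta]}$ with the uniform density on $[-\delta,\delta]$, with $f_-=0$ if
$y-x<2\delta$. Then
\[
f_-\le\mathbf 1_I\le f_+,\qquad\int(f_+-f_-)\le4\delta,\qquad
|\widehat f_\pm(\theta)|\le\min\big(h+2,\ 2n^r\theta^{-2}\big).
\]
Let $k=k_n$. The measure $\mu_k*G_{k,n}$ is positive, and $\cE_n^{\mathbf V_k}$ has density $O(n^{-1/2})$.
Therefore $|\mathbb B_n(I)|\le\max_\pm|\mathbb B_n(f_\pm)|+Cn^{-r-1/2}$. By Fourier inversion,
\[
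|\mathbb B_n(f_\pm)|\le\frac C{\sqrt n}[\widehat{\mathbb B}_n]_n
+Cn^r\int_{|\theta|\ge\theta_n}\Big(W_k|\varphi_{k,n}|+\big|\widehat{\cE_n^{\mathbf V_k}}\big|\Big)
\frac{d\theta}{\theta^2}.
\]
The right side does not depend on $I$. It is $o(n^{-(r+1)/2})$ by Lemmas \ref{lemB} and \ref{lemE}(c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemBorel}]
Lemma \ref{lemC} covers $\mathbb C_n(A)$. By Lemma \ref{lemLp},
$\E_\xi\mathbb A_n(A)^2\le C\sum_{n/4<j<n}\gamma_j(2)$. Hence
\[
\sum_nn^{r+1}\,\E_\xi\mathbb A_n(A)^2\le C\sum_jj^{r+2}\gamma_j(2)<\infty,
\]
so $\mathbb A_n(A)=o(n^{-(r+1)/2})$ a.s.

For $\mathbb B_n$, write $G_j=G_j'+G_j''$. Here $G_j'$ is the absolutely continuous part of $G_j$, with its
density truncated at height $1$. Then $b:=\E G_0''(\R)<1$, and $\int|\widehat{G_0'}|^2d\theta\le2\pi$ by
Plancherel's theorem. With $k=k_n$, expand the convolution $G_{k,n}$ as $\Gamma_n+\Gamma_n'$, where
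$\Gamma_n$ collects the terms with at most one factor $G_j'$. Group the terms of $\Gamma_n'$ according to
their first two such factors. By independence of the $\xi_j$,
\[
\E\Gamma_n(\R)\le nb^{n-k-1},\qquad
\E|\widehat{\Gamma_n'}(\theta)|\le n^2\,\E|\widehat{G_0'}(\theta)|^2\,\big(b\vee\chi(\theta)^{1/2}\big)^{n-k-2}.
\]
As in Lemma \ref{lemE}(c), it follows that $\Gamma_n(\R)$ and
$\int_{|\theta|\ge\theta_n}|\widehat{\Gamma_n'}|\,d\theta$ are negligible for a.e.\ $\xi$. So the Fourier
transform of $\mathbb B_n-\mu_k*\Gamma_n$ has $L^1$ norm at most $n^{-1/2}[\widehat{\mathbb B}_n]_n$ plus a
negligible term. By Lemma \ref{lemB}, this measure has a density which is $o(n^{-(r+1)/2})$ uniformly.
Since $A$ is bounded and the mass of $\mu_k*\Gamma_n$ is negligible, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Truncate with $a=(r+1)/2$ and apply Lemma \ref{lemI} to $\widetilde Z$. As in Section \ref{s53}, a.s.\ on
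$\Omega_K$,
\begin{equation}\label{coreloc}
\sup_I|\mu_n(I)-q_n\cE_n(I)|=o(n^{-(r+1)/2}),\qquad\sup_I|\cE_n(I)|=O(n^{-1/2}).
\end{equation}
By \eqref{core}, $q_n/W_n=1/W+o(n^{-r/2})$ on $\Omega_K\cap\{W>0\}$. Letting $K\to\infty$ proves (i).

If $(D_{r/2})$ holds, then $q_n-1=o(n^{-r/2})$, and \eqref{coreloc} gives the estimate in (ii). Conversely,
assume that estimate. On $\{W>0\}$ we have $\cE_n([0,h])\sim hW/(\sqrt{2\pi}s_n)$. So \eqref{coreloc} forces
$q_n-1=o(n^{-r/2})$ as soon as $\P_\xi(\Omega_K\cap\{W>0\})>0$. By \eqref{qn} and Lemma \ref{lemD},
$(D_{r/2})$ holds.

In (iii), $(M_{1+r/2})$ and $(D_{r/2})$ hold by \eqref{impl}. Truncate with $a=1+r/2$ and apply Lemma
\ref{lemBorel} to $\widetilde Z$. This gives $\mu_n(A)-q_n\cE_n(A)=o(n^{-(r+1)/2})$ a.s.\ on $\Omega_K$. As
$q_n-1=o(n^{-r/2})$ and $\cE_n(A)=O(n^{-1/2})$, the result follows on letting $K\to\infty$.
\end{proof}

\end{document}
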